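\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\title{Efficient Equilibria of Two-Slot GSP via Capped Bids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical analysis of the generalized second price (GSP) auction assumes
that click-through-rates are separable. \citet{cw14} showed that with two slots
this assumption is not needed for efficiency: if the efficient allocation is
unique and ties are resolved by a particular rule, some pure equilibrium without
overbidding attains it. We give a short proof that uses one bid profile and no
lemmas. The efficient winner of the top slot bids her value, and every other
bidder bids the smaller of her value and a cap. The result is also stronger,
since these bids are an equilibrium under \emph{every} tie-breaking rule. We add
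a short proof of the companion theorem that VCG payments may be unattainable.
\end{abstract}

\section{Introduction}

A GSP auction sells advertising slots from the top down, using one per-click bid
from each advertiser. Its standard theory takes click-through-rates to be
\emph{separable}, so that a move to a lower slot costs every ad the same
fraction of its clicks. Bids then rank the advertisers in the same order for all
slots. Without separability the rankings can differ, and an advertiser who wins
nothing may set the price of several slots at once.

The main theorem of \citet[Theorem~1]{cw14} says that with two slots an efficient
equilibrium exists nonetheless. Their proof chooses between two bid profiles by
comparing the click-through-rates of two bidders. With the help of two lemmas, it
then checks seven conditions for each profile. One of the profiles contains an
exact tie, and the theorem assumes a tie-breaking rule that resolves it
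favorably.

In this paper we replace the two profiles by a single one, in which truthful bids
are truncated at two caps. The intended winner of the second slot gets the lower
cap and the intended losers get the higher one. The argument rests on one
observation: if the bidder with the lower cap outranks all the losers for the top
slot, then none of them has reached the higher cap, so they are all bidding
truthfully. This removes the comparison between bidders' click-through-rates, the
lists of conditions, and the assumption on ties.

\subsection{Related work}

For separable click-through-rates, \citet{eos07} and \citet{varian07} showed that
GSP has an equilibrium with the allocation and payments of the
Vickrey-Clarke-Groves (VCG) mechanism. The description of GSP as a sequence of
second price auctions can be found in \citet{milgrom10}.

The closest work is \citet{cw14}, whose proof of the two-slot theorem is the only
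earlier one we know. We keep several of its ingredients: the top winner bids
truthfully, the second winner bids enough to price the losers out, and the top
winner can be kept from moving down by a loser who would take her place. The weak
inequality in \eqref{eq:gap} below also occurs in the proof of their Lemma~4.
What we add is the pair of caps, and with it the independence from tie-breaking.

Later work on non-separable rates pursues other questions. \citet{clss19} relate
envy to regret for an extension of GSP. \citet{ecls21} bound the price of anarchy
of the auction studied here with any number of slots, and find Bayes-Nash
equilibria for two bidders with uniformly distributed values. Our proofs invoke
no earlier results.

\section{Preliminaries}

There are two slots and $n\ge2$ bidders.\footnote{A lone bidder gets the top slot
for free, so the case $n=1$ is trivial.} Bidder $i$ has value $v_i\ge0$ per click
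and click-through-rates $\alpha_{i,1}\ge\alpha_{i,2}>0$. We write
\[
x_i=\alpha_{i,1}v_i,\qquad y_i=\alpha_{i,2}v_i,\qquad
r_i=\alpha_{i,1}/\alpha_{i,2}\ge1
\]
for her value for slot 1, her value for slot 2, and her \emph{click-ratio}. Thus
$x_i=r_iy_i$. The allocation $(i,j)$ gives slot 1 to $i$ and slot 2 to $j\ne i$.
It is \emph{efficient} if it maximizes the welfare $x_i+y_j$.

\begin{definition}[GSP as an iterated second price auction]
Each bidder $i$ names a bid $b_i\ge0$, and her \emph{score} for slot $j$ is
$\alpha_{i,j}b_i$. Slot 1 is sold first and slot 2 second. Each goes to a
remaining bidder with the highest score for it. She pays the highest score for
that slot among the other remaining bidders (zero if there are none) and leaves.
\end{definition}

Prices are per impression. A winner's utility is her value for her slot minus its
price, and a loser's is zero. Bids form an \emph{equilibrium} if no bidder gains
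by switching to any other nonnegative bid. A \emph{tie-breaking rule} chooses
among the highest scorers; it may be random and may depend on the bids.

We specify a bid by its slot-1 score $s_i=\alpha_{i,1}b_i$. Its slot-2 score is
then $s_i/r_i$. The bid is \emph{truthful} if $s_i=x_i$ and an \emph{overbid} if
$s_i>x_i$.

\section{Two slots}

\subsection{Efficient equilibria}

The difficulty is visible in Table~\ref{tab:ex}, a variant of the first example
of \citet{cw14}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
bidder & value & $\alpha_{i,1}$ & $\alpha_{i,2}$\\ \hline
1 & 10 & 1 & 0.9\\
2 & 9 & 1 & 1\\
3 & 8 & 1 & 0.5
\end{tabular}
\caption{An instance whose only efficient allocation is $(1,2)$.}
\label{tab:ex}
\end{table}

Under truthful bidding, bidder 1 pays 9 for slot 1 and would rather drop to slot
2 at price 4. To make slot 1 cheap enough, both of her rivals must lower their
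bids. But a lower bid from bidder 3 makes slot 2 cheaper as well. The
construction of Cavallo and Wilkens gives the bids $(10,4,4)$, at which bidder 1
has utility 6. This is an equilibrium if ties favor bidder 3. If they favor
bidder 2, then bidder 1 can bid 3, take slot 2 at price 2, and obtain utility 7.
The next theorem shows that the tie can always be avoided.

\begin{theorem}[Efficient equilibria under any tie-breaking rule]\label{thm:eff}
Consider two slots and any bidders, values and click-through-rates for which the
efficient allocation is unique. There are bids without overbidding that, under
every tie-breaking rule, produce this allocation and form an equilibrium.
\end{theorem}

Theorem~1 of \citet{cw14} is the case in which ties go to a bidder with the
highest click-ratio.

\begin{proof}
Let $(1,2)$ be the efficient allocation and call the other bidders
\emph{outsiders}. Let $z$ be the largest $y_i$ among outsiders, or $0$ if there
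are none. Since $(1,2)$ is strictly better than every other allocation,
\begin{equation}\label{eq:eff}
x_i<x_1\ \text{ and }\ y_i<y_2\ \text{ for each outsider } i,
\qquad x_2+\max\{y_1,z\}<x_1+y_2 .
\end{equation}

\emph{The bids.} Let $C=x_1-\max\{0,\,y_1-z\}$, the most that bidder 1 would pay
for slot 1 if slot 2 cost $z$. By $z\le y_2$ and the last inequality in
\eqref{eq:eff},
\begin{equation}\label{eq:gap}
r_2z\;\le\;z+(r_2-1)y_2\;=\;z+x_2-y_2\;<\;C .
\end{equation}
Choose any $c$ with $r_2z<c<C$, and set
\[
s_1=x_1,\qquad s_2=\min\{x_2,c\},\qquad
s_i=\min\{x_i,C\}\ \text{ for each outsider } i .
\]
Nobody overbids. Since $s_2<C\le x_1$ and each outsider has $x_i<x_1$, bidder 1
has the strictly highest score for slot 1. She wins it and pays at most $C$. For
slot 2, each outsider $i$ scores at most $y_i$, while bidder 2 scores
$\min\{y_2,c/r_2\}$, which exceeds every such $y_i$. So bidder 2 wins slot 2,
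with a score of at least $z$ and at a price of at most $z$.

\emph{Deviations by bidders other than 1.} Such a bidder either takes slot 1 at
price $x_1$ or leaves it to bidder 1. An outsider $i$ would therefore pay
$x_1>x_i$ for slot 1, or at least $z\ge y_i$ for slot 2, and cannot gain. Bidder
2 cannot change her price for slot 2. Her utility there is at least $y_2-z\ge0$,
and by \eqref{eq:eff} this exceeds the utility $x_2-x_1$ of taking slot 1.

\emph{Deviations by bidder 1.} She cannot change her price for slot 1, and her
utility there is at least $x_1-C=\max\{0,\,y_1-z\}$. So it suffices to show that
she pays at least $z$ whenever she wins slot 2. If slot 1 went to an outsider,
then bidder 2 remains, and her slot-2 score is at least $z$. If slot 1 went to
bidder 2, then every outsider has $s_i\le s_2<C$. Hence every outsider is
truthful, and the price of slot 2 is $z$.
\end{proof}

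In Table~\ref{tab:ex} we have $r_2z=4$ and $C=5$, so $c=4.5$ gives the bids
$(10,4.5,5)$. Bidder 1 has utility 5. She would prefer slot 2 at the price of 2.5
that bidder 2 pays, but she cannot get it at that price. If she moves down,
bidder 3 takes slot 1, and slot 2 costs her 4.5.

Uniqueness cannot be dropped from Theorem~\ref{thm:eff}. In Table~1 of
\citet{cw14} the two winners are identical, and an equilibrium exists only under
suitable tie-breaking. Theorem~\ref{thm:eff} shows that any such two-slot example
must have more than one efficient allocation.

\subsection{VCG payments can be out of reach}

The \emph{VCG result} consists of the efficient allocation together with payments
that charge each winner the welfare the others would gain in her absence. The
following is Theorem~4 of \citet{cw14}, the negative counterpart to their
existence theorem. They derive it from the envy-freeness of VCG prices, whereas
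we compare the two prices directly.\footnote{The comparison is theirs in
substance. A form of it appears in the proof of their Proposition~2, and the
price ratio is computed in a commented-out passage of their arXiv source. What we
add is a choice of values that makes efficiency immediate.}

\begin{theorem}[Values with an unattainable VCG result]
Consider two slots and three bidders with $r_1,r_2>1$ and $r_3>\max\{r_1,r_2\}$.
There are values for which no bids produce the VCG result.
\end{theorem}

\begin{proof}
If bids produce the allocation $(1,2)$, the slot prices satisfy $p_1\ge s_3$ and
$p_2=s_3/r_3$. Hence $p_1\ge r_3p_2$. We find values whose VCG result violates
this.

Let $d_i=x_i-y_i=(r_i-1)y_i$. Since $r_i>1$, we can give $d_i$ any positive value
by choosing $v_i$. The welfare of $(i,j)$ is $d_i+y_i+y_j$, so of any two
winners, the one with the larger $d_i$ belongs in slot 1. At $d=(1,1,1)$ we have
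$y_3<\min\{y_1,y_2\}$, so $(1,2)$ is strictly better than every allocation that
includes bidder 3. By continuity this remains true at
$d=(1,\,1-\epsilon,\,1+\epsilon)$ for small $\epsilon>0$.

For these values $(1,2)$ is the only efficient allocation. The best allocation
without bidder 1 is $(3,2)$, and the best without bidder 2 is $(3,1)$. The VCG
payments are therefore $p_1=x_3$ and $p_2=x_3+y_1-x_1=y_3+\epsilon$, which gives
$p_1=r_3y_3<r_3p_2$.
\end{proof}

\section{Conclusion}

With two slots, truthful bids truncated at two caps support the efficient
allocation whenever it is unique, regardless of how ties are broken.
\citet{cw14} give a three-slot example in which no bid-independent tie-breaking
rule guarantees an equilibrium for all values. Our argument does not address that
setting, and it leaves a natural question: with three or more slots, does
uniqueness of the efficient allocation still guarantee an efficient equilibrium?

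\end{document}
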